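\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry,tikz,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\n}[1]{\Vert #1\Vert}
\newcommand{\lra}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The Euler Limit Without Hierarchies]{The compressible Euler limit of
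quantum many-body dynamics without hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Shen, Wu and Zhang that the mass,
momentum and pressure of a three dimensional Bose gas converge strongly to
those of the compressible Euler equation in the joint mean-field and
semiclassical limit. We replace the analysis of the BBGKY hierarchy by one
space-time estimate for two particles, followed by one Gronwall argument for the
fraction of particles outside the condensate. The proof needs asymptotic
factorization of the first marginal only. It gives the rate $\hbar$ for all
three quantities, uniformly in time, under a single exponential restriction
between $N$ and $\hbar$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Euler equations describe a fluid by a density and a velocity, while the
fluid itself consists of particles obeying the Schr\"odinger equation. It is an
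old problem to deduce the first description from the second, and to see the
pressure arise from the interaction. For bosons with a short range repulsion in
the mean-field scaling, this was done by Chen, Shen, Wu and Zhang \cite{CSWZ}
through a long analysis of the BBGKY hierarchy. Our purpose is to prove their
theorem by a short argument on the wave function.

Let $\psi_{N,\hbar}(t)\in L^{2}(\R^{3N})$ be symmetric and solve
$i\hbar\pa_{t}\psi_{N,\hbar}=H_{N,\hbar}\psi_{N,\hbar}$, where
\[
H_{N,\hbar}=-\frac{\hbar^{2}}{2}\sum_{j=1}^{N}\Delta_{x_{j}}
+\frac1N\sum_{i<j}V_{N}(x_{i}-x_{j}),\qquad V_{N}(x)=N^{3\be}V(N^{\be}x).
\]
Its $k$-particle marginal $\ga_{N,\hbar}^{(k)}$ is the partial trace of
$|\psi_{N,\hbar}\rangle\langle\psi_{N,\hbar}|$ over the last $N-k$ variables.
The microscopic mass, momentum and pressure densities are
\begin{gather*}
\rho_{N,\hbar}(t,x)=\ga^{(1)}_{N,\hbar}(t,x;x),\qquad
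J_{N,\hbar}(t,x)=\im\big(\hbar\nabla_{x_{1}}\ga^{(1)}_{N,\hbar}\big)(t,x;x),\\
\cP_{N,\hbar}(t,x)=\int V_{N}(x-x_{2})\ga^{(2)}_{N,\hbar}(t,x,x_{2};x,x_{2})dx_{2}.
\end{gather*}
With $b_{0}=\int V$, the limiting equation is
\begin{equation}\label{euler}
\begin{cases}
\pa_{t}\rho+\dv(\rho u)=0,\\
\pa_{t}u+(u\cdot\nabla)u+b_{0}\nabla\rho=0,\\
(\rho,u)|_{t=0}=(\rho^{in},u^{in}).
\end{cases}
\end{equation}

\subsection{Statement of the Main Theorem}

\begin{theorem}\label{main}
Let $0<\be<\frac25$ and $0<\hbar\le1$, and let $V\ge0$ be an even Schwartz
function with $b_{0}>0$. Assume the following.

$(a)$ $\n{\psi_{N,\hbar}(0)}_{L^{2}}=1$.

$(b)$ $\lra{\psi_{N,\hbar}(0),(H_{N,\hbar}/N+1)^{k}\psi_{N,\hbar}(0)}\le
E_{0,\hbar}^{k}$ for $k\le(\ln N)^{100}$.

$(c)$ For some $\phi^{in}=\phi^{in}_{N,\hbar}\in H^{1}(\R^{3})$ with
$\n{\phi^{in}}_{L^{2}}=1$,
\[
\Big\Vert\lra{\hbar\nabla_{x}}\lra{\hbar\nabla_{x'}}
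\big[\ga^{(1)}_{N,\hbar}(0)-|\phi^{in}\rangle\langle\phi^{in}|\big]
\Big\Vert_{L^{2}_{x,x'}}\le E_{0,\hbar}N^{\frac52\be-1}.
\]

$(d)$ System \eqref{euler} has a solution $(\rho,u)\in C([0,T_{0}];H^{s})\cap
C^{1}([0,T_{0}];H^{s-1})$, $s>\frac92$, with $\rho\ge0$ and $\int\rho=1$,
and\footnote{In \cite{CSWZ} the operator below is printed as
$i\hbar\nabla-u^{in}$. The sign that matches the definition of the momentum, and
the one used in the computation of the modulated energy there, is ours.}
\[
\n{(\hbar\nabla-iu^{in})\phi^{in}}_{L^{2}}^{2}
+b_{0}\big\Vert|\phi^{in}|^{2}-\rho^{in}\big\Vert_{L^{2}}^{2}\le C_{0}\hbar^{2}.
\]

There are an absolute constant $A$, and constants $C_{*},C$ depending only on
$\be$, $V$, $T_{0}$, $C_{0}$ and the norms of $(\rho,u)$, such that if
\begin{equation}\label{restriction}
\ln N\ge C_{*}(E_{0,\hbar}/\hbar)^{A},
\end{equation}
then for all $t\in[0,T_{0}]$ and $1\le r\le\frac43$,
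\begin{equation}\label{conclusion}
\n{\rho_{N,\hbar}-\rho}_{L^{2}(\R^{3})}+\n{J_{N,\hbar}-\rho u}_{L^{r}(\R^{3})}
+\n{\cP_{N,\hbar}-b_{0}\rho^{2}}_{L^{1}(\R^{3})}\le C\hbar.
\end{equation}
\end{theorem}

These hypotheses are contained in those of \cite{CSWZ}, where $(c)$ is also
required for the higher marginals. We recover the theorem of that paper as
follows.

\begin{corollary}[{\cite[Theorem 1.1]{CSWZ}}]\label{cor}
Keep the assumptions of Theorem \ref{main}, but replace \eqref{restriction} by
\[
N\ge3,\qquad N\ge\exp\exp\big([C_{V}^{2}E_{0,\hbar}^{2}T_{0}/\hbar^{7}]^{2}\big)
\]
for any fixed $C_{V}>0$. Then for $r\in(1,\frac43)$ and $R>0$, with $C$ depending
also on $C_{V}$,
\begin{align*}
\n{\rho_{N,\hbar}-\rho}_{L^{\infty}_{t}[0,T_{0}]L^{2}_{x}}
&\le C\big((\ln N)^{-1}+\hbar\big),\\
\n{J_{N,\hbar}-\rho u}_{L^{\infty}_{t}[0,T_{0}]L^{r}_{x}}
&\le C\big((\ln N)^{-5(1-\frac1r)}+\hbar^{\frac{4-3r}{r}}\big),\\
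\n{\cP_{N,\hbar}-b_{0}\rho^{2}}_{L^{1}_{t}[0,T_{0}]L^{1}_{x}(B_{R})}
&\le C\big(R^{3/2}(\ln N)^{-1}+\hbar\big).
\end{align*}
\end{corollary}

\begin{proof}
Since $\hbar\le\hbar^{(4-3r)/r}$, it suffices to check \eqref{conclusion}. Put
$K=E_{0,\hbar}/\hbar\ge1/\hbar$. We have $\ln\ln N\ge C_{V}^{4}T_{0}^{2}K^{4}$,
which implies \eqref{restriction} once $N$ exceeds a constant $N_{1}$. If
$N\le N_{1}$, then $K$, $1/\hbar$ and $\n{V_{N}}_{L^{\infty}}$ are bounded. The
left side of \eqref{conclusion} is then bounded, by $(b)$ with $k=1$ and
Sobolev's inequality, so \eqref{conclusion} holds with a larger $C$.
\end{proof}

One feature of the hypotheses shapes the proof. Condition $(c)$ is a
Hilbert--Schmidt bound, whereas kinetic energy is a trace, and a positive
operator with small Hilbert--Schmidt norm can have trace one. So we know that the
particles outside the condensate are few, but not that they carry little energy.

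The hierarchy method does not need that information. It was developed for the
cubic nonlinear Schr\"odinger equation (NLS) by Erd\H{o}s, Schlein and Yau
\cite{ESY}, recast by Klainerman and Machedon \cite{KM} in terms of a collapsing
estimate and a combinatorial board game, and made quantitative in the energy
space by X.~Chen and Holmer \cite{CH}. The proof in \cite{CSWZ} builds on these
works. It expands the hierarchy to depth $\ln N$, estimates the terms with the
board game, the collapsing estimate and $X_{s,b}$ bounds, and repeats the
expansion on many short time intervals.

The counting method of Pickl \cite{Pic11} avoids expansions. For the more
singular interactions, however, it relies on the $N$-body energy being close to
the one-body energy \cite{KP,Pic15}. The same is true of the modulated energy
method at the $N$-body level, used by Golse and Paul \cite{GP} for the Coulomb
potential and by X.~Chen, Shen and Zhang \cite{CSZ} for $V_{N}$. The latter work
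reaches the Euler equation for all $\be<1$ under a polynomial restriction, but it
assumes that the $N$-body modulated energy is small at $t=0$, which is not among
$(a)$--$(d)$. For the Gross--Pitaevskii and hard-core regimes with Fock space
data, see Chong, Shen and Zhang \cite{ChSZ}.

On the semiclassical side, Grenier \cite{Gre} obtained \eqref{euler} from NLS by
WKB analysis, and Lin and Zhang \cite{LZ} by a modulated energy. We use the
second approach unchanged.

\subsection{Outline of the Proof}

As in \cite{CSWZ}, we insert a one-body dynamics and add two comparisons. We take
the cubic NLS
\begin{equation}\label{nls}
i\hbar\pa_{t}\phi=-\tfrac12\hbar^{2}\Delta\phi+b_{0}|\phi|^{2}\phi,\qquad
\phi(0)=\phi^{in},
\end{equation}
rather than a Hartree equation, so that no commutator error appears in the
modulated energy. Theorem \ref{main} is the sum of Theorems \ref{thm:mf} and
\ref{thm:sc}.

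The new part is Section \ref{sec:mf}. We single out two particles and let the
others evolve by their own unitary group. Lemma \ref{lem:st} bounds a solution
$\Phi$ of this two-body problem on the diagonal $x_{1}=x_{2}$ in terms of the
product $\n{\Phi}\n{F}$, where $F$ is the force due to the other particles. Only
an $L^{2}$ norm of $F$ enters, and energy estimates control it. Hence Duhamel's
formula never has to be iterated. The lemma is used in two ways.

\begin{center}
\begin{tikzpicture}[every node/.style={draw,rectangle,align=center,font=\small}]
\node (0) at (0,0) {Energy bounds and the two-body space-time estimate};
\node (1) at (-3.6,-1.3) {Space-time bound for excited pairs};
\node (2) at (3.6,-1.3) {High frequencies evolve freely};
\node (3) at (-3.6,-2.6) {Condensation, mass and pressure};
\node (4) at (3.6,-2.6) {Momentum};
\draw[->] (0)--(1); \draw[->] (0)--(2);
\draw[->] (1)--(3); \draw[->] (2)--(4); \draw[->] (3)--(4);
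\end{tikzpicture}
\end{center}

Several ideas are borrowed. Lemma \ref{lem:count} is Pickl's computation, and
Appendix \ref{app:energy} follows \cite{ESY}. For free waves, Lemma \ref{lem:st}
is a tensor form of Bourgain's bilinear estimate \cite{Bou}, related to the
diagonal estimates of \cite{KM,GM}. We pass to forced waves by Kato's commutator
argument \cite{Kato}. Combining dispersion with a crude bound on the force, at a
logarithmic cost, is in the spirit of Burq, G\'erard and Tzvetkov \cite{BGT}.
Proposition \ref{prop:high} is a many-body analogue of the nonlinear smoothing in
\cite{Bou}, and the proof of Lemma \ref{lem:weight} adapts the argument of Davis
and Kahan \cite{DK}.

Apart from textbook inequalities, we quote only two results. First, \eqref{nls}
is globally well posed in $H^{1}(\R^{3})$, conserves mass and energy, and
propagates $H^{2}$ regularity \cite{Caz}. Second, a solution of
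$i\pa_{t}f+\Delta f=F$ on $[0,T]\times\R^{3}$ obeys the Strichartz estimate
\cite{KT}
\begin{equation}\label{strichartz}
\n{f}_{L^{2}_{t}L^{6}_{x}}\le C\big(\n{f(0)}_{L^{2}}+\n{F}_{L^{2}_{t}L^{6/5}_{x}}\big).
\end{equation}
Note that $(d)$ bounds the energy of $\phi^{in}$, so that for all $t$,
\begin{equation}\label{nlsenergy}
\n{\phi}_{L^{2}}=1,\qquad\n{\hbar\nabla\phi}_{L^{2}}+\n{\phi}_{L^{4}}\le C.
\end{equation}

\section{$N$-body Dynamics v.s. NLS: Long-time Estimates}\label{sec:mf}

Let $P_{\le\la}$ and $P_{>\la}$ be the sharp Fourier projections onto
$|\xi|\le\la$ and $|\xi|>\la$, and set
\[
J_{\phi}=\hbar\im(\ol\phi\nabla\phi),\qquad
\omega=\sup_{t\in[0,T_{0}]}\n{\lra{\nabla}P_{>\hbar^{-2}}\phi(t)}_{L^{2}}.
\]
This section proves the following comparison.

\begin{theorem}\label{thm:mf}
Under the assumptions of Theorem \ref{main}, for $t\in[0,T_{0}]$ and
$1\le r\le\frac43$,
\[
\big\Vert\rho_{N,\hbar}-|\phi|^{2}\big\Vert_{L^{2}}
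+\n{J_{N,\hbar}-J_{\phi}}_{L^{r}}
+\big\Vert\cP_{N,\hbar}-b_{0}|\phi|^{4}\big\Vert_{L^{1}}\le C(1+\omega)\hbar.
\]
\end{theorem}

We fix notation for this section and the appendices. With $K=E_{0,\hbar}/\hbar$,
we write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CK^{a}Y$, where $a$ is absolute and
$C$ depends only on the data listed in Theorem \ref{main}. The constants $A$ and
$C_{*}$ are chosen last. By \eqref{restriction}, we may then assume that each of
the finitely many quantities below of size $O(N^{-\delta})$, with
$\delta=\delta(\be)>0$, is at most $\hbar^{2}/8$.

We use $\hbar t/2$ as the time variable, which ranges over $[0,T]$ with
$T\le T_{0}$, and we write $\psi=\psi_{N,\hbar}$, $\ga=\ga^{(1)}_{N,\hbar}$. Put
$v=2\hbar^{-2}V_{N}$, $b=\int v$ and $S=\lra{\nabla}$. A subscript indicates the
variables on which an operator acts, so that $v_{ij}=v(x_{i}-x_{j})$. For
$I\subset\{1,\dots,N\}$ let
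\[
H_{I}=-\sum_{j\in I}\Delta_{j}+\frac1N\sum_{i,j\in I,\ i<j}v_{ij},\qquad
\cE_{I}=\frac{H_{I}+|I|}{N}.
\]
We write $H,\cE$ for $I=\{1,\dots,N\}$, $H',\cE'$ for $I=\{2,\dots,N\}$, and
$H''$ for $I=\{3,\dots,N\}$. Then $i\pa_{t}\psi=H\psi$ and
$i\pa_{t}\phi=-\Delta\phi+b|\phi|^{2}\phi$, and
\begin{equation}\label{split}
H=-\Delta_{1}-\Delta_{2}+H''+W,\qquad W=U_{1}+U_{2}+\frac{v_{12}}{N},\qquad
U_{i}=\frac1N\sum_{j\ge3}v_{ij}.
\end{equation}
Let $p=|\phi\rangle\langle\phi|$ and $q=1-p$. The fraction of excited particles
is
\[
\al(t)=\n{q_{1}\psi(t)}^{2}.
\]
Unlabelled norms are $L^{2}$ norms, and $L^{r}_{x}$ means $L^{r}$ in the first
variable with values in $L^{2}$ of the others. Sobolev's and Bernstein's
inequalities hold in these spaces by Minkowski's inequality. The restriction to a
shifted diagonal is
\[
(\cD_{y}h)(x,X)=h(x,x-y,X).
\]

By $(b)$, with $E=2\hbar^{-2}E_{0,\hbar}$, and by Proposition \ref{prop:energy},
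we have for all $t$
\begin{equation}\label{moments}
\n{\cE^{j}\psi}\le E^{j}\quad(0\le j\le\lceil\ln N\rceil),\qquad
\n{S_{1}S_{2}S_{3}S_{4}\psi}\lesssim1.
\end{equation}
Condition $(c)$ gives
\begin{equation}\label{initial}
\n{S(\ga(0)-p(0))S}_{op}\lesssim N^{\frac52\be-1},\qquad\text{hence}\qquad
\al(0)\lesssim N^{\frac52\be-1}.
\end{equation}
By \eqref{nlsenergy}, $\n{S\phi}\lesssim1$, so $p$ and $q$ have norm $O(1)$ on
$H^{1}$. Moreover $\n{|\phi|^{2}\phi}_{W^{1,6/5}}\le C\n{S\phi}^{3}$, so
\eqref{strichartz} and $W^{1,6}\subset L^{\infty}$ yield
\begin{equation}\label{mu}
\int_{0}^{T}\mu(t)^{2}dt\lesssim1,\qquad\text{where }
\mu(t)=b^{1/2}\n{\phi(t)}_{L^{\infty}}.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:mf}}]
Propositions \ref{prop:cond} and \ref{prop:high} below give $c=c(\be)>0$ such
that, for dyadic $\Lambda\ge8$,
\begin{equation}\label{twofacts}
\al\le N^{-c},\qquad
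\n{SP_{>\Lambda}\ga\phi}\le\n{SP_{>\Lambda}\phi^{in}}+O(\Lambda^{-1/60}+N^{-c}).
\end{equation}
Write $p_{1}\psi=\phi\otimes\zeta$, so that $\n{\zeta}^{2}=1-\al$ and
$(\ga\phi)(x)=\lra{\zeta,\psi(x,\cdot)}$.

For the mass, $\rho_{N,\hbar}(x)=\n{\psi(x,\cdot)}^{2}$. Comparing $\psi$ with
$p_{1}\psi$ shows that $\rho_{N,\hbar}-|\phi|^{2}$ is at most $3\al^{1/2}$ in
$L^{1}$. It is $O(1)$ in $L^{3}$ by Sobolev, hence $O(\al^{1/8})$ in $L^{2}$.

For the pressure,
$\cP_{N,\hbar}(x)=\int V_{N}(y)\n{\cD_{y}\psi(x,\cdot)}^{2}dy$. Since
$\n{\psi-p_{1}p_{2}\psi}^{2}\le2\al$, Lemma \ref{lem:trace} gives
\[
\n{\cD_{y}\psi}\lesssim1,\qquad
\n{\cD_{y}\psi-\cD_{0}p_{1}p_{2}\psi}\lesssim|y|^{1/8}+\al^{1/16}.
\]
As $\n{\cD_{0}p_{1}p_{2}\psi(x,\cdot)}^{2}=|\phi(x)|^{4}\n{p_{1}p_{2}\psi}^{2}$,
Cauchy--Schwarz shows that $\cP_{N,\hbar}-b_{0}|\phi|^{4}$ is
$O(N^{-\be/8}+\al^{1/16})$ in $L^{1}$.

For the momentum,
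\[
J_{N,\hbar}-J_{\phi}=\hbar\im\big(\ol\phi\,\nabla(\ga\phi-\phi)\big)
+\hbar\im\lra{q_{1}\psi(x,\cdot),\nabla_{1}\psi(x,\cdot)}.
\]
Let $r_{*}=\frac{2r}{2-r}\in[2,4]$. By Sobolev and interpolation
$\n{q_{1}\psi}_{L^{r_{*}}_{x}}\lesssim\al^{1/8}$, so the second term is
$O(\al^{1/8})$ in $L^{r}$. The first is at most
$C\hbar\n{\nabla(\ga\phi-\phi)}$ in $L^{r}$, by \eqref{nlsenergy}. Take $\Lambda$
dyadic with $\Lambda\le N^{c/4}<2\Lambda$, so that $\Lambda\ge8\hbar^{-2}$. Since
$\n{\ga\phi-\phi}\le2\al^{1/2}$, \eqref{twofacts} gives
\[
\n{\nabla(\ga\phi-\phi)}\le2\Lambda\al^{1/2}+2\omega+O(\Lambda^{-1/60}+N^{-c})
\le2\omega+1.
\]
All remaining errors are $O(N^{-\delta})$, and so are at most $\hbar$.
\end{proof}

It remains to establish \eqref{twofacts}.

\subsection{A Tool Box of Two Estimates}

The letters $\la,\nu,\ka$ denote numbers in $\{1,2,4,\dots\}$. Let
$P_{\la}=P_{\le\la}-P_{\le\la/2}$ for $\la\ge2$, and $P_{1}=P_{\le1}$. With a
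superscript for the variable, put
\[
\Phi_{\la\nu}=P^{1}_{\la}P^{2}_{\nu}\Phi,\qquad
\Phi_{\le\ka}=P^{1}_{\le\ka}P^{2}_{\le\ka}\Phi,\qquad
\Phi_{>\ka}=\Phi-\Phi_{\le\ka}.
\]

\begin{lemma}[Two-body space-time estimate]\label{lem:st}
Let $L$ be self-adjoint on a Hilbert space $\mathfrak h$, and let
$\Phi,F\in C([0,T];L^{2}(\R^{6};\mathfrak h))$ satisfy
$(i\pa_{t}+\Delta_{1}+\Delta_{2}-L)\Phi=F$ in the sense of Duhamel. For
$\nu\le\la$, $y\in\R^{3}$ and $t\le T$,
\[
\int_{0}^{t}\n{\cD_{y}\Phi_{\la\nu}}^{2}ds\le C\frac{\nu^{2}}{\la}
\Big(\n{\Phi_{\la\nu}(0)}^{2}+\int_{0}^{t}\n{\Phi_{\la\nu}}\n{F_{\la\nu}}ds\Big).
\]
\end{lemma}

\begin{proof}
Applying $e^{itL}$, we may assume $L=0$. We work on the range of
$P^{1}_{\la}P^{2}_{\nu}$, where $\Delta=\Delta_{1}+\Delta_{2}$ and $\cD_{y}$ are
bounded. For $h$ in this range write the frequencies as $\xi_{1}=\eta/2+k$,
$\xi_{2}=\eta/2-k$. The Fourier transform of $\cD_{y}e^{is\Delta}h$ at $\eta$ is
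a constant times
\[
e^{-is|\eta|^{2}/2}\int_{0}^{\infty}e^{-2isr^{2}}
\int_{|k|=r}e^{-iy\cdot\xi_{2}}\widehat h(\xi_{1},\xi_{2})\,d\sigma(k)\,dr.
\]
Plancherel in $s$ and Cauchy--Schwarz on the sphere give
\[
\int_{\R}\n{\cD_{y}e^{is\Delta}h}^{2}ds\le
C\sup_{\eta,r}\frac{\sigma(\eta,r)}{r}\,\n{h}^{2},
\]
where $\sigma(\eta,r)$ is the area of the part of $\{|k|=r\}$ allowed by the
frequency localization. If $\nu\ge\la/2$, then $r\le\la$ and
$\sigma\le4\pi r^{2}$. If $\nu\le\la/4$, then $r\ge\la/8$, and
$\sigma\le4\pi\nu^{2}$ because $k$ lies in a ball of radius $\nu$. In both cases
$\sigma/r\le C\nu^{2}/\la$.

Thus $\lra{h,Bh}=\int_{0}^{\infty}\n{\cD_{y}e^{is\Delta}h}^{2}ds$ defines an
operator with $0\le B\le C\nu^{2}/\la$. Along the free flow, this quadratic form
has derivative $-\n{\cD_{y}h}^{2}$. Therefore
\[
\frac{d}{dt}\lra{\Phi_{\la\nu},B\Phi_{\la\nu}}\le
-\n{\cD_{y}\Phi_{\la\nu}}^{2}+2\n{B}_{op}\n{\Phi_{\la\nu}}\n{F_{\la\nu}}.
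\]
Integrate and use $B\ge0$.
\end{proof}

If $\Phi$ is symmetric in $x_{1},x_{2}$, then
$\n{\cD_{y}\Phi_{\nu\la}}=\n{\cD_{-y}\Phi_{\la\nu}}$. So in sums over dyadic
pieces we only need to treat $\nu\le\la$.

From now on $M$ is the largest dyadic number not exceeding $N^{\min(\be,1/20)}$,
and
\[
\ta=\al+M^{-1/8}.
\]
The second tool says that exciting one particle does not raise the energy of the
others.

\begin{lemma}\label{lem:weight}
For all $t\in[0,T]$,
\[
\n{S_{2}q_{1}\psi}^{2}+\lra{q_{1}\psi,U_{2}q_{1}\psi}\lesssim\ta,\qquad
\n{P^{2}_{\le M}U_{2}q_{1}\psi}^{2}\lesssim\ta\ln N.
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the spectral projection of $\cE'$ onto $(2E,\infty)$. It commutes
with $q_{1}$ and $S_{1}$. We have
$\cE=\cE'+N^{-1}S_{1}^{2}+N^{-2}\sum_{j\ge2}v_{1j}$, and by H\"older and Sobolev
\begin{equation}\label{v12}
\n{v_{12}h}\le C\n{v}_{L^{3}}\n{S_{1}h}\lesssim N^{2\be}\n{S_{1}h}.
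\end{equation}
For symmetric $h$ we have $\n{S_{1}h}\le\n{\cE h}$, and therefore
\[
2E\n{\Pi h}\le\n{\Pi\cE'h}\le\n{\Pi(\cE'+N^{-1}S_{1}^{2})h}
\le\n{\Pi\cE h}+\epsilon\n{\cE h},\qquad\epsilon\lesssim N^{2\be-1}\le N^{-1/5}.
\]
Take $h=(\cE/2E)^{j}\psi$. By \eqref{moments}, the numbers
$a_{j}=\n{\Pi(\cE/2E)^{j}\psi}$ satisfy $a_{j}\le a_{j+1}+2^{-j-1}\epsilon$ and
$a_{j}\le2^{-j}$. Going up to $j=\lceil\ln N\rceil$ gives
$\n{\Pi\psi}\lesssim N^{-1/5}$. Hence
\begin{equation}\label{tail}
\lra{\Pi q_{1}\psi,\cE'\Pi q_{1}\psi}\le\n{\Pi\psi}\n{\Pi\cE'\psi}\lesssim N^{-1/5}.
\end{equation}
It follows that $\lra{q_{1}\psi,\cE'q_{1}\psi}\le2E\al+O(N^{-1/5})$. This is the
first claim, because for $\Psi$ symmetric in $x_{2},\dots,x_{N}$,
\begin{equation}\label{perparticle}
\lra{\Psi,\cE'\Psi}=\tfrac{N-1}{N}
\big(\n{S_{2}\Psi}^{2}+\tfrac12\lra{\Psi,U_{2}\Psi}\big).
\end{equation}

For the second claim, split $q_{1}\psi=(1-\Pi)q_{1}\psi+\Pi q_{1}\psi$.
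Proposition \ref{prop:energy} gives
$\n{S_{2}S_{3}S_{4}(1-\Pi)q_{1}\psi}^{2}\lesssim\al$, so the first part
contributes $O(\al\ln N)$ by \eqref{force2}. The second contributes
$O(M^{3}N^{-1/5})=O(M^{-1})$ by \eqref{force1}, \eqref{tail} and
\eqref{perparticle}.
\end{proof}

\subsection{A Space-time Bound for Excited Pairs}

Let $\chi=q_{1}q_{2}\psi$.

\begin{lemma}\label{lem:pair}
For all $y\in\R^{3}$ and $t\in[0,T]$,
\[
\int_{0}^{t}\n{\cD_{y}\chi}^{2}ds\lesssim(\ln N)^{3/2}
\Big(\ta(0)+\int_{0}^{t}(1+\mu^{2})\ta\,ds\Big).
\]
\end{lemma}

\begin{proof}
We have $\n{S_{1}S_{2}\chi}\lesssim1$, so
$\n{\cD_{y}\chi_{>M}}^{2}\lesssim M^{-1/4}\le\ta(0)$ by Lemma \ref{lem:trace}. It
remains to treat $\chi_{\le M}$.

Since $i\pa_{t}q=[-\Delta+b|\phi|^{2},q]$, we get from \eqref{split} that
$(i\pa_{t}+\Delta_{1}+\Delta_{2}-H'')\chi=F$, where
\[
F=q_{1}q_{2}W\psi+[b|\phi|^{2},q]_{1}\,q_{2}\psi+[b|\phi|^{2},q]_{2}\,q_{1}\psi.
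\]
The commutators have operator norm at most $2b\n{\phi}_{L^{6}}^{3}\lesssim1$, so
the last two terms are $O(\al^{1/2})$. The term $v_{12}/N$ in $W$ contributes
$O(N^{-1/5})$ by \eqref{v12}. Next, $q_{1}$ commutes with $U_{2}$, and
$\n{p_{2}U_{2}^{1/2}}_{op}^{2}\le\n{v*|\phi|^{2}}_{L^{\infty}}\le\mu^{2}$. Thus
\[
\n{(q_{1}q_{2}U_{2}\psi)_{\le M}}\le\n{P^{2}_{\le M}U_{2}q_{1}\psi}
+\mu\lra{q_{1}\psi,U_{2}q_{1}\psi}^{1/2},
\]
and $U_{1}$ is treated symmetrically. Lemma \ref{lem:weight} now gives
\[
\n{F_{\le M}}\lesssim\big((\ln N)^{1/2}+\mu\big)\ta^{1/2},\qquad
\n{S_{1}\chi}\lesssim\n{S_{1}q_{2}\psi}\lesssim\ta^{1/2}.
\]
By Lemma \ref{lem:st}, the norm of $\cD_{y}\chi_{\la\nu}$ in $L^{2}([0,t];L^{2})$
is at most
\[
C\frac{\nu}{\la}\Big(\la\n{\chi_{\la\nu}(0)}^{2}
+\int_{0}^{t}\la\n{\chi_{\la\nu}}\n{F_{\la\nu}}ds\Big)^{1/2}.
\]
Sum over $\nu\le\la\le M$ by Cauchy--Schwarz, using
$\sum(\nu/\la)^{2}\le C\ln N$ and the orthogonality of the pieces. We obtain
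\[
\int_{0}^{t}\n{\cD_{y}\chi_{\le M}}^{2}ds\le C\ln N
\Big(\n{S_{1}\chi(0)}^{2}+\int_{0}^{t}\n{S_{1}\chi}\n{F_{\le M}}ds\Big),
\]
and the lemma follows.
\end{proof}

\subsection{Feeding the Space-time Bound into the Counting Estimate}

Let $\theta_{\la}$ be the Gaussian probability density whose Fourier multiplier
is $e^{-|\xi|^{2}/\la^{2}}$, and put $G=b\theta_{M}$.

\begin{lemma}\label{lem:count}
$|\al'|\lesssim(1+\mu^{2})\ta+\mu\ta^{1/2}\n{G_{12}^{1/2}\chi}$.
\end{lemma}

\begin{proof}
The equations for $\psi$ and $q$, and the symmetry of $\psi$, give
\[
|\al'|\le2\big|\big\langle q_{1}\psi,
\big(\tfrac{N-1}{N}v_{12}-b|\phi(x_{1})|^{2}\big)p_{1}\psi\big\rangle\big|.
\]
Both $v$ and $G$ have integral $b$, and
$\int|y|^{1/8}(v+G)dy\lesssim M^{-1/8}$. By Lemma \ref{lem:trace}, replacing
$\frac{N-1}{N}v$ by $G$ therefore costs $O(M^{-1/8})$. Also
\[
\big\Vert b|\phi|^{2}-G*|\phi|^{2}\big\Vert_{L^{3/2}}\lesssim
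M^{-1}\big\Vert\nabla|\phi|^{2}\big\Vert_{L^{3/2}}\lesssim M^{-1},
\]
so by Sobolev we may replace $b|\phi|^{2}$ by $G*|\phi|^{2}$ at cost $O(M^{-1})$.

We are left with $Z=G_{12}-(G*|\phi|^{2})(x_{1})$, for which $p_{2}Zp_{2}=0$.
Inserting $p_{2}+q_{2}$ on both sides,
\[
\lra{q_{1}\psi,Zp_{1}\psi}=\lra{q_{1}p_{2}\psi,G_{12}p_{1}q_{2}\psi}
+\lra{\chi,Zp_{1}q_{2}\psi}+\lra{\chi,G_{12}p_{1}p_{2}\psi}.
\]
For $i=1,2$ we have
$\n{G_{12}^{1/2}p_{i}}_{op}^{2}\le\n{G*|\phi|^{2}}_{L^{\infty}}\le\mu^{2}$. So
the first two terms are together at most
$2\mu^{2}\al+\mu\al^{1/2}\n{G_{12}^{1/2}\chi}$.

By symmetry the third term equals
$\lra{q_{1}\psi,\frac{1}{N-1}\sum_{j\ge2}X_{j}}$ with
$X_{j}=q_{j}G_{1j}p_{1}p_{j}\psi$. Here $\n{X_{j}}\lesssim M^{3}$, and
\[
|\lra{X_{2},X_{3}}|=\big|\big\langle G_{12}^{1/2}G_{13}^{1/2}p_{1}p_{2}q_{3}\psi,\,
G_{12}^{1/2}G_{13}^{1/2}p_{1}p_{3}q_{2}\psi\big\rangle\big|\le\mu^{4}\al.
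\]
Expanding the square of the average of the $X_{j}$, we bound the third term by
$\mu^{2}\al+O(M^{3}N^{-1/2})$. Finally $M^{3}N^{-1/2}\le M^{-1/8}$.
\end{proof}

\begin{proposition}\label{prop:cond}
Let $2c=\min(1-\frac52\be,\frac{\be}{8},\frac1{160})$. Then $\al\le N^{-c}$ on
$[0,T]$.
\end{proposition}

\begin{proof}
Put $\ell=(\ln N)^{3/4}$. By Lemma \ref{lem:count},
\[
|\ta'|\lesssim\ell(1+\mu^{2})\ta+\ell^{-1}\int G(y)\n{\cD_{y}\chi}^{2}dy.
\]
Integrating and using Lemma \ref{lem:pair},
\[
\ta(t)\lesssim\ell\,\ta(0)+\ell\int_{0}^{t}(1+\mu^{2})\ta\,ds.
\]
By \eqref{initial}, $\ta(0)\lesssim N^{-2c}$. Gronwall's inequality and
\eqref{mu} give $\ta\le e^{O(\ell)}N^{-2c}$, and the exponent $O(\ell)$ is at
most $c\ln N$ by \eqref{restriction}.
\end{proof}

\subsection{High Frequencies at Every Finite Time}

Only the momentum requires this subsection. Space-time norms are taken over
$[0,T]$, and all bounds are uniform in $y$. We first apply Lemma \ref{lem:st} to
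$\psi$ itself.

\begin{lemma}\label{lem:diag}
$\n{\cD_{y}\psi_{>\ka}}_{L^{2}_{t}L^{2}_{x}}\lesssim\ka^{-7/8}\ln(2\ka)$ and
$\n{\cD_{y}\psi_{>\ka}}_{L^{2}_{t}L^{3}_{x}}\lesssim\ka^{-1/3}$.
\end{lemma}

\begin{proof}
By \eqref{split}, Lemma \ref{lem:st} applies with $F=W\psi$. Let $\nu\le\la$. By
\eqref{moments}, $\n{\psi_{\la\nu}}\lesssim(\la\nu)^{-1}$. Since $\be<\frac25$,
we have $\min(\la,N^{\be})^{3}\le N\la^{1/2}$, so \eqref{force2} and
\eqref{moments} give
\[
\n{P^{1}_{\le\la}U_{1}S_{2}\psi}\lesssim\la^{1/4},\qquad
\n{P^{2}_{\le\nu}U_{2}S_{1}\psi}\lesssim\nu^{1/4}.
\]
By \eqref{v12} and Lemma \ref{lem:trace},
$\n{S_{2}v_{12}\psi}\lesssim N^{2\be}+\n{\nabla v}\lesssim N^{5\be/2}\le N$.
Altogether $\n{F_{\la\nu}}\lesssim\la^{1/4}\nu^{-1}$, and so
\[
\n{\cD_{y}\psi_{\la\nu}}_{L^{2}_{t}L^{2}_{x}}^{2}\lesssim
\frac{\nu^{2}}{\la}\cdot\frac{1}{\la\nu}\cdot\frac{\la^{1/4}}{\nu}=\la^{-7/4}.
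\]
By Bernstein, $\n{\cD_{y}\psi_{\la\nu}}_{L^{2}_{t}L^{3}_{x}}\lesssim\la^{-3/8}$.
Sum over $\la>\ka$ and $\nu\le\la$.
\end{proof}

Next we show that a fast free wave spends little time near the gas.

\begin{lemma}\label{lem:fast}
Let $f=e^{it\Delta}f_{0}$ with $f_{0}=P_{\la}f_{0}$ and $\n{f_{0}}=1$. Let
$|I|\ge N-1$, and let $\zeta$ be a symmetric function of $(x_{j})_{j\in I}$ with
$i\pa_{t}\zeta=H_{I}\zeta$ and $\lra{\zeta,\cE_{I}\zeta}\le E$. For $\ka\le\la$,
with $P_{\le\ka}$ acting on the first variable of $\zeta$,
\[
\n{\cD_{y}(f\otimes P_{\le\ka}\zeta)}_{L^{2}_{t}L^{2}_{x}}\lesssim\la^{-1/7}.
\]
\end{lemma}

\begin{proof}
Let $U$ be the potential exerted on the first particle of $\zeta$ by the others.
As in \eqref{perparticle}, $\n{S\zeta}^{2}+\lra{\zeta,U\zeta}\lesssim1$. Hence
$\n{P_{\nu}\zeta}\lesssim\nu^{-1}$, and $\n{P_{\nu}U\zeta}\lesssim\nu^{3/2}$ by
\eqref{force1}. Lemma \ref{lem:st}, with $\Phi=f\otimes\zeta$ and
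$F=f\otimes U\zeta$, bounds $\cD_{y}(f\otimes P_{\nu}\zeta)$ in
$L^{2}_{t}L^{2}_{x}$ by $O(\nu^{5/4}\la^{-1/2})$. By \eqref{strichartz} and
Bernstein, the same norm is at most
$\n{f}_{L^{2}_{t}L^{6}_{x}}\n{P_{\nu}\zeta}_{L^{\infty}_{t}L^{3}_{x}}
\lesssim\nu^{-1/2}$. Sum the first bound over $\nu\le\la^{2/7}$ and the second
over the remaining $\nu$.
\end{proof}

The point is that $\frac78+\frac17>1$, which gains more than one derivative.

\begin{proposition}\label{prop:high}
For $t_{0}\in[0,T]$ and dyadic $\Lambda\ge8$,
\[
\n{SP_{>\Lambda}\ga(t_{0})\phi(t_{0})}\le\n{SP_{>\Lambda}\phi^{in}}
+O(\Lambda^{-1/60}+N^{-c}).
\]
\end{proposition}

\begin{proof}
Define $\zeta(t)$ by $i\pa_{t}\zeta=H'\zeta$ and
$p_{1}\psi=\phi\otimes\zeta$ at time $t_{0}$. Then $\n{\zeta}\le1$, and
$\lra{\zeta,\cE'\zeta}\le E$ because $p_{1}$ commutes with $\cE'\le\cE$. Put
$g(t,x)=\lra{\zeta(t),\psi(t,x,\cdot)}$, so that $g(t_{0})=\ga(t_{0})\phi(t_{0})$.

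Let $\la>\Lambda$ and let $f$ be as in Lemma \ref{lem:fast}. The function
$f\otimes\zeta$ evolves under $-\Delta_{1}+H'$, and
$\lra{f,g}=\lra{f\otimes\zeta,\psi}$. By symmetry in $x_{2},\dots,x_{N}$,
\begin{equation}\label{duality}
\Big|\frac{d}{dt}\lra{f,g}\Big|\le|\lra{f\otimes\zeta,v_{12}\psi}|
\le\int v(y)\,|\lra{\cD_{y}(f\otimes\zeta),\cD_{y}\psi}|\,dy.
\end{equation}
We fix $y$ and split $\zeta=P_{\le\la/8}\zeta+P_{>\la/8}\zeta$.

\emph{Low frequencies of $\zeta$.} The frequencies of
$\cD_{y}(f\otimes P_{\le\la/8}\zeta)$ exceed $3\la/8$, and those of
$\cD_{y}\psi_{\le\la/8}$ are at most $\la/4$. So only $\psi_{>\la/8}$
contributes. By Lemmas \ref{lem:diag} and \ref{lem:fast}, the time integral of
the pairing is $O(\la^{-1/7-7/8}\ln\la)=O(\la^{-1-1/60})$.

\emph{High frequencies of $\zeta$.} Here
$\n{P_{>\la/8}\zeta}\lesssim\la^{-1}$, so the time integral is
$O(\la^{-1}\n{f\,\cD_{y}\psi}_{L^{1}_{t}L^{2}_{x}})$. Take $\ka$ dyadic with
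$\ka\le\la^{1/14}<2\ka$. By \eqref{strichartz} and Lemma \ref{lem:diag},
\[
\n{f\,\cD_{y}\psi_{>\ka}}_{L^{1}_{t}L^{2}_{x}}\le
\n{f}_{L^{2}_{t}L^{6}_{x}}\n{\cD_{y}\psi_{>\ka}}_{L^{2}_{t}L^{3}_{x}}
\lesssim\ka^{-1/3}\lesssim\la^{-1/42}.
\]
Bernstein in $x_{2}$ gives $\n{\cD_{y}\psi_{\le\ka}(x,\cdot)}\le
C\ka^{3/2}\n{P^{1}_{\le\ka}\psi(x,\cdot)}$ for each $x$. By Lemma \ref{lem:fast}
with $\psi$ in place of $\zeta$,
\[
\n{f\,\cD_{y}\psi_{\le\ka}}_{L^{1}_{t}L^{2}_{x}}\lesssim\ka^{3/2}\la^{-1/7}
\le\la^{-1/28}.
\]

Integrating \eqref{duality} and taking the supremum over $f_{0}$, we find
\[
\n{P_{\la}(e^{-it_{0}\Delta}g(t_{0})-g(0))}\lesssim\la^{-1-1/60}.
\]
Hence $\n{SP_{>\Lambda}g(t_{0})}\le\n{SP_{>\Lambda}g(0)}+O(\Lambda^{-1/60})$.
Finally, Cauchy--Schwarz and \eqref{initial} give, for $h\in L^{2}(\R^{3})$,
\[
|\lra{h,g(0)}|^{2}\le\lra{h,\ga(0)h}\le|\lra{h,\phi^{in}}|^{2}
+O(N^{\frac52\be-1})\n{S^{-1}h}^{2}.
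\]
By duality, $\n{SP_{>\Lambda}g(0)}\le\n{SP_{>\Lambda}\phi^{in}}+O(N^{-c})$.
\end{proof}

\section{NLS v.s. the Compressible Euler Equation: the Modulated Energy}

We return to the original time variable and write $\rho_{\phi}=|\phi|^{2}$ and
$D=\hbar\nabla-iu$.

\begin{theorem}\label{thm:sc}
Under assumption $(d)$, we have $\omega\le C$, and for $t\in[0,T_{0}]$ and
$1\le r\le\frac43$,
\[
\n{\rho_{\phi}-\rho}_{L^{2}}+\n{J_{\phi}-\rho u}_{L^{r}}
+\n{\rho_{\phi}^{2}-\rho^{2}}_{L^{1}}\le C\hbar.
\]
\end{theorem}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sc}}]
Proposition \ref{prop:mod} below gives
$\n{D\phi}+\n{\rho_{\phi}-\rho}\le C\hbar$. The remaining two terms are estimated
by H\"older's inequality and \eqref{nlsenergy}, using
\[
J_{\phi}-\rho u=\im(\ol\phi D\phi)+(\rho_{\phi}-\rho)u,\qquad
\rho_{\phi}^{2}-\rho^{2}=(\rho_{\phi}-\rho)(\rho_{\phi}+\rho).
\]
Since $\hbar\nabla\phi=D\phi+iu\phi$, we also have
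\[
\n{\nabla P_{>\hbar^{-2}}\phi}\le\hbar^{-1}\n{D\phi}+\hbar\n{\nabla(u\phi)}\le C.
\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:mod}
The modulated energy
$\cM=\frac12\n{D\phi}^{2}+\frac{b_{0}}{2}\n{\rho_{\phi}-\rho}^{2}$ satisfies
$\cM\le C\hbar^{2}$ on $[0,T_{0}]$.
\end{proposition}

\begin{proof}
This is the standard computation, as in \cite{LZ}. By approximation we may carry
it out for $H^{2}$ solutions. Summing over repeated indices, these satisfy
\[
\pa_{t}\rho_{\phi}+\dv J_{\phi}=0,\qquad
\pa_{t}J_{\phi}^{j}+\hbar^{2}\pa_{k}\re(\pa_{j}\ol\phi\,\pa_{k}\phi)
-\frac{\hbar^{2}}{4}\pa_{j}\Delta\rho_{\phi}+\frac{b_{0}}{2}\pa_{j}\rho_{\phi}^{2}=0.
\]
Up to the conserved energy, $\cM$ equals
$\int(\frac12\rho_{\phi}|u|^{2}-J_{\phi}\cdot u+\frac{b_{0}}{2}\rho^{2}
-b_{0}\rho\rho_{\phi})$. With \eqref{euler},
\begin{align*}
\frac{d}{dt}\int\tfrac12\rho_{\phi}|u|^{2}
&=\int\pa_{k}u^{j}(J_{\phi}^{k}u^{j}-\rho_{\phi}u^{j}u^{k})
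-b_{0}\int\rho_{\phi}u\cdot\nabla\rho,\\
-\frac{d}{dt}\int J_{\phi}\cdot u
&=\int\pa_{k}u^{j}\big(J_{\phi}^{j}u^{k}-\hbar^{2}\re(\pa_{j}\ol\phi\,\pa_{k}\phi)\big)
+b_{0}\int J_{\phi}\cdot\nabla\rho\\
&\qquad+\frac{\hbar^{2}}{4}\int\rho_{\phi}\Delta\dv u
-\frac{b_{0}}{2}\int\rho_{\phi}^{2}\dv u,\\
\frac{d}{dt}\int\big(\tfrac{b_{0}}{2}\rho^{2}-b_{0}\rho\rho_{\phi}\big)
&=-\frac{b_{0}}{2}\int\rho^{2}\dv u-b_{0}\int J_{\phi}\cdot\nabla\rho
+b_{0}\int\rho_{\phi}\dv(\rho u).
\end{align*}
The sum is
\[
\cM'=-\int\pa_{k}u^{j}\re\big(\ol{D_{j}\phi}\,D_{k}\phi\big)
-\frac{b_{0}}{2}\int(\rho_{\phi}-\rho)^{2}\dv u
+\frac{\hbar^{2}}{4}\int\rho_{\phi}\Delta\dv u.
\]
Since $s>\frac92$, both $\nabla u$ and $\Delta\dv u$ are bounded. Thus
$\cM'\le C(\cM+\hbar^{2})$, and Gronwall's inequality and $(d)$ finish the proof.
\end{proof}

\appendix

\section{Miscellaneous Lemmas}

\subsection{Restriction to the Diagonal}

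\begin{lemma}\label{lem:trace}
For $y\in\R^{3}$,
\[
\n{\cD_{y}h}\le C\n{h}^{1/8}\n{S_{1}S_{2}h}^{7/8},\qquad
\n{\cD_{y}h-\cD_{0}h}\le C|y|^{1/8}\n{S_{1}S_{2}h}.
\]
In particular, for $w\in L^{1}(\R^{3})$, the form
$\lra{h,w_{12}h'}=\int w(y)\lra{\cD_{y}h,\cD_{y}h'}dy$ is bounded by
\[
C\min\Big(\n{w}_{L^{1}},\ \Big|\int w\Big|+\int|y|^{1/8}|w(y)|dy\Big)
\n{S_{1}S_{2}h}\n{S_{1}S_{2}h'}.
\]
\end{lemma}

\begin{proof}
The Fourier transform of $\cD_{y}h$ at $\eta$ is a constant times
$\int e^{-iy\cdot\xi}\widehat h(\eta-\xi,\xi)d\xi$. Since
$\int\lra{\eta-\xi}^{-7/4}\lra{\xi}^{-7/4}d\xi\le\int\lra{\xi}^{-7/2}d\xi<\infty$,
Cauchy--Schwarz gives $\n{\cD_{y}h}\le C\n{(S_{1}S_{2})^{7/8}h}$. Interpolation
gives the first bound. For the second, apply the first, with $\cD_{0}$, to
$h(x_{1},x_{2}-y)-h(x_{1},x_{2})$, whose norm is at most $|y|\n{S_{2}h}$.
\end{proof}

\subsection{The Force on One Particle}

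The following lemma is used with various labellings of the particles.

\begin{lemma}
Let $U=\frac1N\sum_{j\in I}v_{1j}$, where $1\notin I$ and $|I|\le N$, and let
$\la\ge1$. Then
\begin{equation}\label{force1}
\n{P^{1}_{\le\la}U\Psi}^{2}\lesssim\la^{3}\lra{\Psi,U\Psi}.
\end{equation}
If $\Psi$ is symmetric in $(x_{j})_{j\in I}$ and $3,4\in I$, then
\begin{equation}\label{force2}
\n{P^{1}_{\le\la}U\Psi}^{2}\lesssim
\Big(\ln(2\la)+\frac{\min(\la,N^{\be})^{3}}{N}\Big)\n{S_{1}S_{3}S_{4}\Psi}^{2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\widetilde v=\theta_{\la}*v$ and
$\widetilde U=\frac1N\sum_{j\in I}\widetilde v_{1j}$. We have
$P_{\le\la}\le e\,(\theta_{\la}*\cdot)$ as operators, and
$2|\Psi(x)\Psi(x')|\le|\Psi(x)|^{2}+|\Psi(x')|^{2}$. As $\theta_{\la}$ and $U$
are nonnegative,
\[
\n{P^{1}_{\le\la}U\Psi}^{2}\le e\lra{U\Psi,\theta_{\la}*_{x_{1}}(U\Psi)}
\le e\lra{\Psi,U\widetilde U\Psi}.
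\]
Since $\n{\widetilde v}_{L^{\infty}}\lesssim\min(\la,N^{\be})^{3}$, this proves
\eqref{force1}. In the symmetric case,
\[
\lra{\Psi,U\widetilde U\Psi}\le
N^{-1}\n{\widetilde v}_{L^{\infty}}\lra{\Psi,v_{13}\Psi}
+\lra{\Psi,v_{13}\widetilde v_{14}\Psi},
\]
and Lemma \ref{lem:trace} handles the first term.

In Fourier variables, the second term couples $(\xi_{1},\xi_{3},\xi_{4})$ to
$(\xi_{1}+k+k',\xi_{3}-k,\xi_{4}-k')$ with a kernel of size at most
$Cb^{2}e^{-|k'|^{2}/\la^{2}}$. Schur's test with the weight
$\lra{\xi_{1}}^{2}\lra{\xi_{3}}^{2}\lra{\xi_{4}}^{2}$ bounds it by
$Cb^{2}\n{S_{1}S_{3}S_{4}\Psi}^{2}$ times the supremum over $\xi$ of
\[
\iint\frac{e^{-|k'|^{2}/\la^{2}}\,dk\,dk'}
{\lra{\xi_{1}+k+k'}^{2}\lra{\xi_{3}-k}^{2}\lra{\xi_{4}-k'}^{2}}
\le C\int\frac{e^{-|k'|^{2}/\la^{2}}\,dk'}
{\lra{\xi_{1}+\xi_{3}+k'}\lra{\xi_{4}-k'}^{2}}.
\]
By Young's inequality for products, this is at most
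$C\sup_{z}\int e^{-|k'|^{2}/\la^{2}}\lra{k'-z}^{-3}dk'\le C\ln(2\la)$.
\end{proof}

\section{Energy Estimate}\label{app:energy}

We need the estimate of \cite{ESY} for at most four particles. For $\be<\frac25$,
crude bounds on the potential suffice.

\begin{proposition}\label{prop:energy}
Assume \eqref{restriction}. Let $|I|\ge N-1$ and let $\Psi$ be symmetric in
$(x_{j})_{j\in I}$. For $k\le4$ and distinct $i_{1},\dots,i_{k}\in I$,
\[
\n{S_{i_{1}}\cdots S_{i_{k}}\Psi}\le C\n{\cE_{I}^{k}\Psi}.
\]
\end{proposition}

\begin{proof}
We may take $I=\{1,\dots,n\}$ and, by density, $\Psi$ in the domain of every
power of $\cE_{I}$. Let $\Sigma_{k}=S_{1}\cdots S_{k}$ and $0\le k\le3$. By
symmetry,
\[
\re\lra{\Sigma_{k}\Psi,\Sigma_{k}\cE_{I}\Psi}\ge
\frac{n-k}{N}\n{\Sigma_{k+1}\Psi}^{2}
+\frac{1}{N^{2}}\sum_{i<j\le n}\re\lra{\Sigma_{k}\Psi,\Sigma_{k}v_{ij}\Psi}.
\]
The terms with $k<i<j$ are nonnegative. There are at most $3N$ terms with
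$i\le k<j$. For these, put $\Psi'=S_{i}^{-1}\Sigma_{k}\Psi$. Integration by
parts, $v\ge0$ and Lemma \ref{lem:trace} give
\[
\re\lra{S_{i}^{2}\Psi',v_{ij}\Psi'}\ge-\tfrac12\lra{\Psi',(\Delta v)_{ij}\Psi'}
\ge-C\n{\Delta v}_{L^{1}}\n{\Sigma_{k+1}\Psi}^{2},
\]
and $\n{\Delta v}_{L^{1}}\lesssim N^{2\be}$. There are at most three terms with
$i<j\le k$. By Leibniz's rule each is at most
$C\n{v}_{W^{2,\infty}}\n{\Sigma_{k}\Psi}^{2}\lesssim
N^{5\be}\n{\Sigma_{k+1}\Psi}^{2}$ in absolute value.

The total relative error is $O(N^{2\be-1}+N^{5\be-2})$, which is at most
$\frac18$. Hence
\[
\n{\Sigma_{k+1}\Psi}^{2}\le2\n{\Sigma_{k}\Psi}\n{\Sigma_{k}\cE_{I}\Psi}.
\]
Since $\cE_{I}\ge\frac12$, the proposition follows by induction on $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bou} J.~Bourgain, Refinements of Strichartz' inequality and applications
to 2D-NLS with critical nonlinearity, \emph{Int. Math. Res. Not.} (1998),
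253--283.

\bibitem{BGT} N.~Burq, P.~G\'erard and N.~Tzvetkov, Strichartz inequalities and
the nonlinear Schr\"odinger equation on compact manifolds, \emph{Amer. J. Math.}
126 (2004), 569--605.

\bibitem{Caz} T.~Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant
Lecture Notes 10, AMS, 2003.

\bibitem{CH} X.~Chen and J.~Holmer, Quantitative derivation and scattering of the
3D cubic NLS in the energy space, arXiv:2104.06086.

\bibitem{CSWZ} X.~Chen, S.~Shen, J.~Wu and Z.~Zhang, The derivation of the
compressible Euler equation from quantum many-body dynamics, arXiv:2112.14897.

\bibitem{CSZ} X.~Chen, S.~Shen and Z.~Zhang, On the mean-field and semiclassical
limit from quantum $N$-body dynamics, arXiv:2304.03447.

\bibitem{ChSZ} J.~Chong, S.~Shen and Z.~Zhang, Derivation of the compressible
Euler equations from the dynamics of interacting Bose gas in the hard-core limit
regime, arXiv:2409.14812.

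\bibitem{DK} C.~Davis and W.~M.~Kahan, The rotation of eigenvectors by a
perturbation III, \emph{SIAM J. Numer. Anal.} 7 (1970), 1--46.

\bibitem{ESY} L.~Erd\H{o}s, B.~Schlein and H.-T.~Yau, Derivation of the cubic
non-linear Schr\"odinger equation from quantum dynamics of many-body systems,
\emph{Invent. Math.} 167 (2007), 515--614.

\bibitem{GP} F.~Golse and T.~Paul, Mean-field and classical limit for the
$N$-body quantum dynamics with Coulomb interaction, arXiv:1912.06750.

\bibitem{Gre} E.~Grenier, Semiclassical limit of the nonlinear Schr\"odinger
equation in small time, \emph{Proc. Amer. Math. Soc.} 126 (1998), 523--530.

\bibitem{GM} M.~Grillakis and M.~Machedon, Pair excitations and the mean field
approximation of interacting Bosons, II, arXiv:1509.05911.

\bibitem{Kato} T.~Kato, Smooth operators and commutators, \emph{Studia Math.} 31
(1968), 535--546.

\bibitem{KT} M.~Keel and T.~Tao, Endpoint Strichartz estimates, \emph{Amer. J.
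Math.} 120 (1998), 955--980.

\bibitem{KM} S.~Klainerman and M.~Machedon, On the uniqueness of solutions to the
Gross--Pitaevskii hierarchy, \emph{Comm. Math. Phys.} 279 (2008), 169--185.

\bibitem{KP} A.~Knowles and P.~Pickl, Mean-field dynamics: singular potentials
and rate of convergence, \emph{Comm. Math. Phys.} 298 (2010), 101--138.

\bibitem{LZ} F.~Lin and P.~Zhang, Semiclassical limit of the Gross--Pitaevskii
equation in an exterior domain, \emph{Arch. Ration. Mech. Anal.} 179 (2006),
79--107.

\bibitem{Pic11} P.~Pickl, A simple derivation of mean field limits for quantum
systems, \emph{Lett. Math. Phys.} 97 (2011), 151--164.

\bibitem{Pic15} P.~Pickl, Derivation of the time dependent Gross--Pitaevskii
equation with external fields, \emph{Rev. Math. Phys.} 27 (2015), 1550003.

\end{thebibliography}

\end{document}
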